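\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pr}{\mathbb P}
\newcommand{\ex}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\inn}{^{\rm in}}
\newcommand{\out}{^{\rm out}}

\begin{document}

\title{Sharp propagation of chaos in structured metapopulation models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

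\begin{abstract}
Barbour and Luczak showed that $K$ of the $N$ patches of a structured
metapopulation evolve, over a finite time interval, like independent Markov
jump processes, with a total variation error of order $K\sqrt{\log N/N}$.
We prove that, if the rates depend smoothly on the state of the system, the
error for a random sample of patches is $O(K^{1+\e}/N)$ for every $\e>0$.
The rates need be bounded neither above nor away from zero. The error is
$O(K/N)$ if patch sizes are bounded, or if the rates vanish only to finite
order. We also find the optimal orders for prescribed groups of patches, for
groups of animals, and for rates that are merely Lipschitz. Examples provide
matching lower bounds, and show that the factor $K^\e$ cannot in general be
removed.
\end{abstract}

\noindent
{\it Keywords:} propagation of chaos, Markov population processes,
metapopulation, total variation, filtering\\
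{\it AMS subject classification:} 60J27, 60K35, 60G35, 92D30

\section{Introduction}

Barbour \& Luczak [BL] (2015) studied metapopulations and host--parasite
systems in which each of about $N$ patches is classified by the numbers of
animals that it contains. There are countably many types, and the transition
rates are unbounded. Extending a theorem of L\'eonard (1990), they coupled
the histories of $K$ patches with independent Markov processes, driven by
the deterministic limit of the system. With the law of large numbers of [BL]
(2012), their Theorem~2.1 and Corollary~2.2 bound the probability that the
coupling fails by $O(K\sqrt{\log N/N})$. This gives asymptotic independence
for groups of somewhat fewer than $\sqrt N$ patches.

Better rates are known in other mean field settings. For jump processes with
bounded binary interactions, the total variation error is $O(K^2/N)$ (Graham
\& M\'el\'eard 1997; see also Paul, Pulvirenti \& Simonella 2019). For bounded
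nonlinear interactions, Lim \& Zhang (2025) bound the relative entropy at a
fixed time by $O(K/N)$, which gives $O(\sqrt{K/N})$ in total variation. For
{\it diffusions\/} with non-degenerate noise, Lacker (2023) discovered that
the true orders are $K^2/N^2$ in entropy and $K/N$ in total variation, and
Arnese \& Lacker (2026) extended this to nonlinear interactions with six
bounded derivatives. Lim \& Zhang note that their method does not appear to
reach this rate for jump processes. Population models present a further
obstacle, because rates of infection or colonization can be zero, and the
relative entropy may then be infinite.

In this paper, we obtain the sharp rate for the model of [BL] (2015), on
path space. If the state dependent parts of the rates have Lipschitz
derivatives, the error for $K$ randomly sampled patches is
\[
   O(K^{1+\e}/N)\quad\mbox{for every }\e>0,\mbox{ uniformly in }1\le K\le N.
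\]
It is $O(K/N)$ if there are finitely many types, with no lower bound on the
rates, and also if the rates vanish only to finite order. For a prescribed
group of patches the error is $O(K^{3/2}/N)$, improving to $O(K/N)$ if the
rates are bounded below, and for a group of animals it is $O(K^2/N)$.
Smoothness is not assumed in [BL] (2015), but some such assumption is
needed: for Lipschitz rates, we show that the best general bound is
$O(K/\sqrt N)$.

Like Lacker (2023), we work with the dynamics of the group conditional on its
own past, and, like Arnese \& Lacker (2026), we expand the interaction to
first order. In place of their hierarchy of entropy inequalities, we use the
filtering equation to estimate how much the group reveals about the
fluctuations of the whole system. This argument is given in
Section~\ref{main}. The estimates that it requires are proved in
Section~\ref{LLN}. The most delicate of them shows that a small rate has
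correspondingly small fluctuations, simply because it cannot become negative.
Section~\ref{examples} treats the models of Metz \& Gyllenberg (2001) and
Kretzschmar (1993), and gives the lower bounds. Two lemmas on point processes
are proved in the appendix.

\section{Main results}\label{main}

We first describe the model of [BL] (2015) in a condensed notation. There
are $d$ varieties of animal. The type $i\in\cZ_1:=\mathbb Z_+^d$ of a patch
lists the numbers of each variety in it, and $l\in\cZ_2:=\{1,\dots,d\}$ is
the type of a migrant of variety~$l$. The Markov process $X^N$ counts the
patches and migrants of each type $z\in\cZ:=\cZ_1\sqcup\cZ_2$, and
$x^N:=N^{-1}X^N$. Transitions occur through a countable set $\cA$ of
{\it channels}. Channel $a$ has a source $i(a)$ and a target $j(a)$, and,
when $x^N=y$, it adds $J_a$ to $X^N$ at rate $N\alpha_a(y)$, where
\[
   \alpha_a(y):=y_{i(a)}q_a(y),\qquad q_a(y):=\bar q_a+\lambda_a(y),
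   \qquad \bar q_a,\ \lambda_a(y)\ge0 .
\]
With $e(z)$ and $e_l$ the coordinate vectors in $\mathbb R^\cZ$ and
$\mathbb Z^d$, the channels are of the following kinds:
\[
\begin{array}{llccl}
 & & i(a) & j(a) & J_a\\[.5ex]
{\rm I} & \mbox{change of type} & i & j & e(j)-e(i)\\
{\rm II} & \mbox{creation of a patch} & * & j & e(j)\\
{\rm III} & \mbox{loss of a patch} & i & \Delta & -e(i)\\
{\rm IV} & \mbox{emigration} & i & i-e_l & e(i-e_l)-e(i)+e(l)\\
{\rm IV}' & \mbox{birth of a migrant} & i & i & e(l)\\
{\rm V} & \mbox{arrival of a migrant} & i & i+e_l & e(i+e_l)-e(i)-e(l)\\
{\rm VI} & \mbox{death of a migrant} & l & \Delta & -e(l).
\end{array}
\]
In II, we take $y_*:=1$ and $\bar q_a=0$. In V, $\bar q_a=0$ and
$\lambda_a(y)=y_l\sigma_a(y)$. Different channels may have the same jump.
Let $\cA_z$ be the set of channels with source~$z$. By the {\it finite case\/}
we mean the model in which $\cZ_1$ is replaced by a finite subset of
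$\mathbb Z_+^d$.

Set $\mu(i):=1+i_1+\dots+i_d$, $\mu(l):=\mu(*):=1$, $\mu(\Delta):=0$ and
$\nu_a:=\mu(i(a))+\mu(j(a))$. Let $\cX_r$ be the Banach space with norm
$|y|_r:=\sum_{z\in\cZ}\mu(z)^r|y_z|$; the notation $\|\cdot\|_p$ is kept for
$L^p$ norms of random variables. Fix $T>0$ and $b>1$, and let
$\cB:=\{y\ge0\colon |y|_1\le b\}$. We assume throughout that there are
constants $c_a\ge0$ and $C_r<\infty$ for which the following conditions hold.

\begin{itemize}
\item[(G)] For every source $z$ and every $r\ge1$,
\[
  \sum_{a\in\cA_z}\bar q_a\le C_1\mu(z),\qquad
  \sum_{a\in\cA_z}\bigl[\bar q_a\{\mu(j(a))^r-\mu(z)^r\}_+ + c_a\nu_a^r\bigr]
   \le C_r\mu(z)^r .
\]
\item[(L)] For $y,y'\in\cB$, we have $\lambda_a(y)\le c_a$ and
$|\lambda_a(y')-\lambda_a(y)|\le c_a|y'-y|_1$.
\item[(I)] Initially there are fixed numbers of migrants, and $N$ patches
with independent types. The vector $x(0):=\ex x^N(0)$ satisfies
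$|x(0)|_r\le C_r$ for all $r$. The solution $x$ of
$\dot x=\sum_a\alpha_a(x)J_a$, in the sense of \eqref{mild}, exists on
$[0,T]$ and satisfies $|x(t)|_1\le b-1$ there.
\end{itemize}
The initial types need not be identically distributed, and may be
deterministic. Condition (G) allows constant {\it per capita\/} rates of
birth, death and migration. It implies that $\sum_{a\in\cA_z}c_a\le C_1$,
which corresponds to the condition $D_Y(T,\delta)<\infty$ of [BL] (2015).
Only finitely many values of $r$ are used in any one bound, but we make no
attempt to minimize their number. The smoothness condition is
\begin{itemize}
\item[(S)] For $y,y'\in\cB$ with $|y|_1<b$, the right partial derivatives
$D_z\lambda_a(y)$ exist, and
$|\lambda_a(y')-\lambda_a(y)-\ip{D\lambda_a(y)}{y'-y}|\le c_a|y'-y|_1^2$.
\end{itemize}
Note that $|D_z\lambda_a|\le c_a\mu(z)$, by (L).

From now on, $\e$ denotes any number in $(0,1)$; {\it in the finite case,
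$\e=0$ is also allowed}. Constants $C$ may depend on $d,T,b,(C_r),\e$ and on
the exponents appearing in an inequality, but on nothing else. Define
\[
   p_a(t):=q_a(x(t)),\qquad \rho_a(t):=\min\{1,p_a(t)/c_a\},
\]
with $\rho_a:=1$ if $c_a=0$. Elsewhere, $0/0:=0$.

We next state what is needed about the fluctuations of $x^N$. Let $\tau$ be
the first time at which $x^N\notin\cB$. Set $\xi(t):=x^N(t)$ for $t<\tau$ and
$\xi(t):=x(t)$ for $t\ge\tau$, and write $h:=\xi-x$. Let $\Pi$ be the point
measure on $\cU:=\cZ_1\sqcup((0,T]\times\cA)$ that has a point at the type of
each initial patch, and a point at $(s,a)$ if channel $a$ operates at time
$s\le\tau$. Define the measure $\omega_N$ on $\cU$ by
\[
  \omega_N(\{i\}):=x_i(0),\qquad
  \omega_N(ds\times\{a\}):=\alpha_a(\xi(s))I[s<\tau]\,ds,
\]
and give $u\in\cU$ the weight $\nu(u):=\mu(i)$ if $u=i$, and $\nu(u):=\nu_a$
if $u=(s,a)$. For a non-random function $g$ on $\cU$, bounded by a polynomial
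in $\nu$, let
\[
   M^g:=\int g\,d(N^{-1}\Pi-\omega_N).
\]
Restricting the integral to times up to $s$, with $\cZ_1$ placed at time $0$,
gives a martingale $M^g(s)$.

\begin{proposition}\label{fluct}
Let $p,r\ge1$ and $0\le t\le T$. Then
\begin{equation}\label{P1}
   \pr[\tau\le T]\le CN^{-p},\qquad |x(t)|_r\le C,\qquad
   \bigl\||h(t)|_r\bigr\|_p\le CN^{-1/2}.
\end{equation}
If {\rm(S)} holds, there is a non-random vector valued function $G_t$ on
$\cU$, not depending on $p$ or $r$, vanishing at times after $t$ and
satisfying $|G_t(u)|_r\le C\nu(u)^r$, such that $M:=M^{G_t}$ satisfies
\begin{equation}\label{P2}
   \|M_z\|_p\le C\mu(z)^{-r}N^{-1/2},\qquad
   \bigl\||h(t)-M|_r\bigr\|_p\le CN^{-1}.
\end{equation}
Moreover, with $L_a:=\ip{D\lambda_a(x(t))}{M}$,
\begin{equation}\label{P3}
   \|L_a\|_p^2+\|q_a(\xi(t))-p_a(t)\|_p^2
      \le Cc_a^2N^{-1}\{\rho_a(t)^{1-\e}+N^{-1}\}.
\end{equation}
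\end{proposition}

We take this proposition as given until Section~\ref{LLN}. To apply it, we
use two lemmas about a process $\mathbf Y$ on a countable state space,
adapted to a filtration $(\cF_t)$. The jumps of $\mathbf Y$ carry marks $m$
from a countable set, and the new state is determined by the old state and
the mark. Jumps with mark $m$ are counted by $n_m$, which has a bounded
$\cF$-intensity $\Lambda_m$, and no two of the $n_m$ jump together. Let
$(\cG_t)$ be generated by $\mathbf Y(0)$ and the $n_m$, and write
$\widehat V(t):=\ex[V(t)\mid\cG_t]$, taking predictable versions in
integrands. Then $n_m$ has $\cG$-intensity $\widehat\Lambda_m$.

Let $\mathbf Y^0$ be a time inhomogeneous Markov process with the same marks
and the same initial distribution, non-explosive from every state, and let
$p_m(t)$ be its rates, evaluated at the state $\mathbf Y(t-)$. Assume that
$\ex\int_0^T\sum_m(\Lambda_m+p_m)\,dt<\infty$. The first lemma is a variant
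of the bounds of Brown (1983) and of Kabanov, Liptser \& Shiryaev (1986).

\begin{lemma}\label{TV}
Suppose that $\widehat\Lambda_m-p_m=\delta_m'+\delta_m''$, and that
$\eta_m\ge0$ satisfy $\int_0^T\sum_m\eta_m\,dt\le\eta^*$ for a constant
$\eta^*$, all these processes being measurable. Then the total variation
distance between the laws of $\mathbf Y$ and $\mathbf Y^0$ on $[0,T]$ is at
most
\[
   2(5+\eta^*)^{1/2}\|Q^{1/2}\|_{4/3}+2\,\ex\int_0^T\sum_m|\delta_m''|\,dt,
   \qquad Q:=\int_0^T\sum_m\frac{(\delta_m')^2}{p_m+\eta_m}\,dt .
\]
\end{lemma}

The second is the filtering equation for point process observations
(Br\'emaud 1981), together with a bound on its coefficients.

\begin{lemma}\label{filter}
Let $V$ be a square integrable $\cF$-martingale with $\widehat V(0)=0$,
having no jumps in common with any $n_m$, and let
$v_m(s):={\rm Cov}(V(s),\Lambda_m(s)\mid\cG_s)$. Then
\begin{equation}\label{filt}
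  \widehat V(t)=\sum_m\int_0^t\frac{v_m}{\widehat\Lambda_m}\,
       (dn_m-\widehat\Lambda_m\,ds),
\end{equation}
and, with $w_m:=\ex[\sqrt{\Lambda_m}\mid\cG_s]$,
\begin{equation}\label{gain}
   v_m^2/\widehat\Lambda_m\le
    4\,\ex\bigl[(V-\widehat V)^2(\sqrt{\Lambda_m}-w_m)^2\bigm|\cG_s\bigr].
\end{equation}
\end{lemma}

Now let $\cS$ be a set of $K$ of the initial patches. The {\it record\/}
$Y_N^{[k]}(t)$ of patch $k$ lists its initial type and the channels through
which it has passed up to time $t$; in particular, it determines the current
type. A patch of type $i$ passes through $a\in\cA_i$ at rate $q_a(x^N(t))$.
Let $Y^{[k]}$, $k\in\cS$, have the same initial values, but then evolve
independently, at the rates $p_a(t)$. Write $d_K$ for the total variation
distance between the laws of $(Y_N^{[k]})_{k\in\cS}$ and
$(Y^{[k]})_{k\in\cS}$ on $[0,T]$, averaged over $\cS$ if $\cS$ is random.
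The two families can thus be coupled so that
\[
  \pr\bigl[Y_N^{[k]}(t)=Y^{[k]}(t)\mbox{ for all }k\in\cS,\ 0\le t\le T\bigr]
   =1-d_K .
\]
Small rates enter the bounds through the quantities
\begin{align*}
  \Gamma_\e&:=1+\int_0^T\sup_{i\in\cZ_1}\sum_{a\in\cA_i:\,\rho_a(t)>0}
       c_a\{\rho_a(t)\vee K^{-1}\}^{-\e}\,dt\ \le\ CK^\e,\\
  \Gamma^*&:=1+\int_0^T\sup_{i\in\cZ_1}\sum_{a\in\cA_i}
       c_a\{\rho_a(t)\vee K^{-1}\}^{-1}\,dt\ \le\ CK .
\end{align*}
We write $\mu(Y)$ for the value of $\mu$ at the current type of a record $Y$.

\begin{theorem}\label{patches}
Let $1\le K\le N$.
\begin{itemize}
\item[\rm(a)] If {\rm(S)} holds, and $\cS$ is chosen uniformly at random,
independently of the process, then
\[
    d_K\le C\,\Gamma_\e K/N .
\]
\item[\rm(b)] If {\rm(S)} holds, and $\cS$ is any fixed set such that
\begin{equation}\label{groupmom}
   \ex\sum_{k\in\cS}\mu(Y_N^{[k]}(0))^r\le C_rK\quad\mbox{for all }r,
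\end{equation}
then $d_K\le C\min\{\sqrt{\Gamma^*}\,K/N,\ \Gamma_\e\sqrt{K/N}\}$.
\item[\rm(c)] Without {\rm(S)}, we have $d_K\le C\sqrt{\Gamma^*K/N}$ for
every $\cS$.
\end{itemize}
\end{theorem}

\begin{proof}
{\it Step 1: preliminaries.}
After time $\tau$, let the records continue independently of $X^N$, at the
rates $p_a(t)$. By \eqref{P1}, this changes $d_K$ by at most $C/N$. Let
$\mathbf Y$ consist of $\cS$ and the records of its patches, and let
$(\cF_t)$ be the history of the whole construction. The marks are $m=(k,a)$.
While patch $k\in\cS$ has type $i(a)$, we have $\Lambda_m=q_a(\xi)$ and
$p_m=p_a$, and we take $\eta_m:=c_a/K$; at other times, all three are zero.
Thus we can take $\eta^*=C_1T$, and $\widehat\Lambda_m-p_m$ is either zero or
\[
    \delta_a(t):=\ex[q_a(\xi(t))-p_a(t)\mid\cG_t].
\]
Note that $p_a+c_a/K\ge c_a(\rho_a+K^{-1})$, and that
$|\delta_a(t)|\le c_a\ex[|h(t)|_1\mid\cG_t]$. Taking $\delta''=0$ in
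Lemma~\ref{TV}, we find from \eqref{P1} that $\ex Q\le C\Gamma^*K/N$. This
proves~(c).

For the rest of the proof, assume (S) and \eqref{groupmom}; for a random
sample, the latter follows from (I). By (G), the process
$e^{-Ct}\mu(Y_N^{[k]}(t))^{2r}$ is a non-negative supermartingale for
suitable $C$. The maximal inequality therefore gives
$\ex[\sup_t\mu(Y_N^{[k]}(t))^r\mid\cF_0]\le C\mu(Y_N^{[k]}(0))^r$. The same
applies to the $Y^{[k]}$, so the hypotheses on explosion and integrability
are satisfied. If $K_i(t)$ patches of $\cS$ have type $i$ at time $t$, then
\begin{equation}\label{Ki}
   K_i(t)\le KW\mu(i)^{-d-1},\qquad \|W\|_3\le C,
\end{equation}
where $W:=K^{-1}\sum_{k\in\cS}\sup_t\mu(Y_N^{[k]}(t))^{d+1}$. Note also that
$\sum_z\mu(z)^{-d-1}<\infty$.

\smallskip
{\it Step 2: rare channels.}
Set $\gamma_a:=1+I[\rho_a>0](\rho_a\vee K^{-1})^{-\e}$, so that
\[
   \int_0^T\sup_i\sum_{a\in\cA_i}c_a\gamma_a\,dt\le C\Gamma_\e.
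\]
We use \eqref{P3} with $\e/4$ in place of $\e$, and write
$H_a:=\rho_a^{1-\e/4}+N^{-1}$. Then
\begin{equation}\label{H1}
    H_a\le\gamma_a(\rho_a+K^{-1}).
\end{equation}
Call $a$ {\it rare\/} at time $s$ if $K^4\le N$ and $\rho_a(s)<K^{-4}$. In
that case $H_a\le2K^{-2}$, and so
\begin{equation}\label{rare}
    \|q_a(\xi(s))-p_a(s)\|_2\le Cc_aK^{-1}N^{-1/2}.
\end{equation}
If $a$ is not rare, then $\rho_a\vee N^{-1}\ge K^{-4}$, from which
$H_a\le\gamma_a(\rho_a+N^{-1})$. In that case,
\begin{equation}\label{hell}
   \bigl\|\sqrt{q_a(\xi(s))}-\sqrt{p_a(s)}\bigr\|_6^2\le Cc_a\gamma_a(s)/N .
\end{equation}
This follows from \eqref{P3}, using $(\sqrt q-\sqrt p)^2\le(q-p)^2/p$ if
$\rho_a\ge N^{-1}$, and $(\sqrt q-\sqrt p)^2\le|q-p|$ otherwise.

\smallskip
{\it Step 3: what the group reveals.}
For $V$ as in Lemma~\ref{filter}, write $\widehat V(t)=P'V+P''V$, where
$P''V$ is the part of the integrals in \eqref{filt} over which the channel is
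rare. The It\^o isometry, \eqref{gain}, H\"older's inequality, \eqref{Ki} and
\eqref{hell} give
\begin{align}
  \ex(P'V)^2&\le C\|V(t)\|_6^2\int_0^t\sum_i\|K_i(s)\|_3
       \sum_{a\in\cA_i}\frac{c_a\gamma_a(s)}N\,ds\notag\\
     &\le C\|V(t)\|_6^2\,\Gamma_\e K/N. \label{Pprime}
\end{align}
Here we have used $\|Z-\ex[Z\mid\cG_s]\|_6\le2\|Z-z\|_6$, valid for any
constant $z$. Since $v_m=\ex[(V-\widehat V)(\Lambda_m-p_m)\mid\cG_s]$, it
follows in the same way from \eqref{rare} that
\begin{equation}\label{Pdouble}
  \ex|P''V|\le2\,\ex\int_0^t\sum_{m\ \rm rare}|v_m|\,ds
     \le C\|V(t)\|_6N^{-1/2}.
\end{equation}

\smallskip
{\it Step 4: decomposing $\delta_a$.}
Fix $t$, and take $M$ and $L_a$ from Proposition~\ref{fluct}. Let $M^{[k]}$
be the contribution to $M$ from the initial type and the transitions of patch
$k$, with their compensators. Set $M\inn:=\sum_{k\in\cS}M^{[k]}$ and
$M\out:=M-M\inn$, and split $L_a$ in the same way. The $L_a^{[k]}$ do not
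depend on $\cS$, and are orthogonal to one another and to the rest of $L_a$.
Hence
\begin{equation}\label{in1}
   \ex(L_a\inn)^2\le\pi\,\ex L_a^2\le C\pi c_a^2H_a/N,
\end{equation}
where $\pi:=\max_k\pr[k\in\cS]$ is $K/N$ in (a) and $1$ in (b).
Alternatively, since $|G_t|_1\le C\nu$ and
$\sum_{a\in\cA_i}q_a\nu_a^2\le C\mu(i)^3$, the moment bounds of Step~1 give
\begin{equation}\label{in2}
   \ex(L_a\inn)^2\le Cc_a^2K/N^2 .
\end{equation}

The martingales $M_z\out$ and $L_a\out$ have no jumps in common with
$\mathbf Y$. Because the initial types are independent, their initial values
have mean zero given $\cG_0$. So Step~3 applies to them. Their $L^6$ norms
are at most $C\|M_z\|_6$ and $C\|L_a\|_6$, by the Burkholder--Davis--Gundy
inequalities applied given $\cS$: if the initial types are revealed one at a
time, omitting the patches of $\cS$ only reduces the quadratic variation.

Define $\delta_a':=\ex[L_a\inn\mid\cG_t]+P'L_a\out$ and
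$\delta_a'':=\delta_a-\delta_a'$. The map $P''$ is linear, and is continuous
by \eqref{Pdouble}. Hence, by (S),
\[
  |\delta_a''(t)|\le c_a\Bigl\{\sum_z\mu(z)|P''M_z\out|
      +\ex\bigl[|h(t)-M|_1+|h(t)|_1^2\bigm|\cG_t\bigr]\Bigr\}.
\]
The expression in braces does not depend on $a$, and has expectation at most
$C/N$, by \eqref{Pdouble}, \eqref{P1} and \eqref{P2}. The second term in
Lemma~\ref{TV} is thus at most $CK/N$.

For the first term, \eqref{Ki} gives $Q\le KWZ$, where
\[
   Z:=\int_0^T\sum_i\mu(i)^{-d-1}\sum_{a\in\cA_i}
         \frac{(\delta_a')^2}{c_a(\rho_a+K^{-1})}\,dt .
\]
By H\"older's inequality, $\|Q^{1/2}\|_{4/3}\le(K\|W\|_2\,\ex Z)^{1/2}$. From
\eqref{Pprime} and \eqref{P3}, we have
$\ex(P'L_a\out)^2\le Cc_a^2H_a\Gamma_\e K/N^2$. Together with \eqref{H1},
\eqref{in1} and \eqref{in2}, this yields
\[
  K\,\ex Z\le C\Bigl\{\frac{\Gamma_\e^2K^2}{N^2}
     +\min\Bigl(\frac{\Gamma_\e\pi K}{N},\frac{\Gamma^*K^2}{N^2}\Bigr)\Bigr\}.
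\]
Part (a) follows, as does the second bound in (b). For the first bound in
(b), take $\e=1/2$, and note that $\Gamma_{1/2}^2\le C\Gamma^*$ by the
Cauchy--Schwarz inequality.
\end{proof}

If the initial types are identically distributed, all sets $\cS$ of size $K$
give the same distance. Part (a) then applies to any fixed set, and the
$Y^{[k]}$ are independent and identically distributed. Estimating $\Gamma_\e$
and $\Gamma^*$ gives the bounds announced in the introduction.

\begin{corollary}\label{cor}
Suppose that {\rm(S)} holds.
\begin{itemize}
\item[\rm(i)] For a random sample, $d_K\le CK^{1+\e}/N$. In the finite case,
$d_K\le CK/N$.
\item[\rm(ii)] Suppose that there are $\kappa>0$ and $n\ge0$ such that, for
all $t$ and all channels with source in $\cZ_1$, either $\rho_a(t)=0$ or
$\rho_a(t)\ge\kappa t^n$. Then $d_K\le C'K/N$ for a random sample, where $C'$
depends also on $\kappa$ and $n$.
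\item[\rm(iii)] For a fixed set satisfying \eqref{groupmom},
$d_K\le CK^{3/2}/N$. If $\rho_a(t)\ge\kappa>0$ for all $t$ and all channels
with source in $\cZ_1$, then $d_K\le C\kappa^{-1/2}K/N$.
\end{itemize}
\end{corollary}

\noindent
For (ii), choose $\e$ with $n\e<1$. Finitely many zeros of finite order at
other times can be allowed in the same way. Thus, in the finite case and
under (ii), samples of any size $K=o(N)$ evolve asymptotically independently.

We now turn to the animals. Suppose that each channel comes with a random
rule, not depending on $x^N$ and symmetric among animals of the same variety,
that assigns a {\it fate\/} to each animal in the patch. The fate specifies
whether the animal stays, leaves or dies, its new variety, and its offspring.
Dependence on $x^N$ can be represented by subdividing channels. The
{\it life history\/} of an animal lists its initial state, and the channels
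and fates that it has experienced. When $x^N=y$, an animal in a patch of type
$i$ experiences $a\in\cA_i$ with a given fate at rate $q_a(y)$ times the
probability of that fate. A migrant dies through a channel of kind VI at rate
$q_a(y)$, and settles through one of kind V at rate $y_{i(a)}\sigma_a(y)$.
Let $\tilde d_K$ be the total variation distance on $[0,T]$ between the law
of the life histories of $K$ animals and that of independent processes having
these rates with $y=x(t)$.

\begin{theorem}\label{animals}
Suppose that {\rm(S)} holds, that the $\sigma_a$ also satisfy {\rm(L)} and
{\rm(S)}, and that $X^N(0)$ is deterministic. Let $K$ animals start in
migration or in distinct patches, the sum of $\mu^2$ over these patches being
at most $C_2K$. Then $\tilde d_K\le CK^2/N$.
\end{theorem}

\begin{proof}
We first remove simultaneous jumps. To {\it detach\/} a history is to let it
continue, with the above rates at $y=\xi(t)$, by jumps that are not
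transitions of $X^N$. All histories are detached at time $\tau$. If an
attached migrant enters a patch containing another attached animal, we do not
enter this event in the migrant's history, but detach it. To restore the
correct rates, we also let each attached migrant record fictitious arrivals,
at the rates of those omitted, and detach it when one occurs. Both kinds of
event have total rate at most $CK^2/N$, so the modification changes
$\tilde d_K$ by at most $CK^2/N$.

The modified histories have no simultaneous jumps, and have intensities
$\Lambda_m=f_m(\xi)$ and $p_m=f_m(x)$, with $f_m$ the rate functions listed
above. By (L) and (S), whatever their current states,
\begin{gather*}
  \sum_m|\Lambda_m-p_m|\le CK|h|_1,\qquad
  \sum_m|\ip{Df_m(x)}{y}|\le CK|y|_1,\\
  \sum_m|\Lambda_m-p_m-\ip{Df_m(x)}{h}|\le CK|h|_1^2 .
\end{gather*}
With \eqref{P1} and \eqref{P2}, it follows that, at time $t$,
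\[
  \ex\sum_m|\widehat\Lambda_m-p_m|\le
     CK\bigl\{\ex\bigl|\ex[M\mid\cG_t]\bigr|_1+N^{-1}\bigr\}.
\]
Let $M\inn$ be the compensated contribution to $M$ from the transitions that
are entered in one of the histories, and let $M\out:=M-M\inn$. By (G), the
value of $\mu^2$ at an animal's location has drift at most $C(\mu^2+|\xi|_2)$,
so its sum over the animals has mean at most $CK$. This gives the
integrability needed for the lemmas, and shows that $\ex|M\inn|_1\le CK/N$.
By \eqref{filt},
\[
  \ex|\widehat{M_z\out}(t)|\le2\,\ex\int_0^t\sum_m|v_m|\,ds
   \le CK\|M_z\|_2\sup_s\bigl\||h(s)|_1\bigr\|_2\le C\mu(z)^{-d-2}K/N.
\]
Hence $\ex|\ex[M\mid\cG_t]|_1\le CK/N$, and Lemma~\ref{TV} with $\delta'=0$
completes the proof.
\end{proof}

\begin{remark}
Consider the finite case, with channels of kind I only, so that $\tau=\infty$
if $b$ is large. Assume (S), and that $\rho_a\ge\kappa>0$. With $\e=0$,
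\eqref{hell} holds for every channel, and none need be treated as rare.
Step~4 then gives $\ex\delta_a^2\le Cc_a^2K/N^2$. By the likelihood ratio
formula of Jacod (1975), the relative entropy of $\mathbf Y$ with respect to
$\mathbf Y^0$ is at most $\ex\int_0^T\sum_m(\widehat\Lambda_m-p_m)^2/p_m\,dt$.
It is therefore at most $C\kappa^{-1}K^2/N^2$, which is the order found by
Lacker (2023) for diffusions.
\end{remark}

\begin{remark}
In [BL] (2015), the deterministic solution need not start at $\ex x^N(0)$. If
$\tilde x$ is a solution with $\eta:=|\tilde x(0)-x(0)|_1$ small, then
$|\tilde x(t)-x(t)|_1\le C\eta$, by Gronwall's inequality. By Lemma~\ref{TV},
using $\tilde x$ to drive the $Y^{[k]}$ adds at most $C\eta\sqrt{\Gamma^*K}$
to the bounds of Theorem~\ref{patches}.
\end{remark}

\section{Establishing the fluctuation estimates}\label{LLN}

It remains to prove Proposition~\ref{fluct}. Following [BL] (2012), we split
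the drift as $Ay+F(y)$, where
\[
   Ay:=\sum_ay_{i(a)}\bar q_aJ_a,\qquad F(y):=\sum_ay_{i(a)}\lambda_a(y)J_a .
\]

\subsection{A priori bounds}

We have $|J_a|_r\le2\nu_a^r$, and (G) gives
\begin{equation}\label{ratemom}
   \sum_{a\in\cA_z}(\bar q_a+c_a)\nu_a^r\le C\mu(z)^{r+1}.
\end{equation}
The off-diagonal entries of $A$ are non-negative, and, by (G),
\begin{equation}\label{A}
   A^T\mu^r\le C\mu^r,\qquad |Ay|_r\le C|y|_{r+1}.
\end{equation}
For $y,y'\in\cB\cap\cX_r$, (G) and (L) give
\begin{equation}\label{F1}
  |F(y)|_r\le C(1+|y|_r),\qquad |F(y')-F(y)|_r\le C(1+|y|_r)|y'-y|_r .
\end{equation}
Under (S), and for $|y|_1<b$, define
\[
   DF(y)v:=\sum_a\{v_{i(a)}\lambda_a(y)+y_{i(a)}\ip{D\lambda_a(y)}{v}\}J_a,
   \qquad v_*:=0.
\]
This operator has norm at most $C(1+|y|_r)$ on $\cX_r$, and
\begin{equation}\label{F2}
  |F(y')-F(y)-DF(y)(y'-y)|_r\le C(1+|y|_r)|y'-y|_r^2 .
\end{equation}
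For a channel of kind V, $\lambda_a$ vanishes when $y_l=0$, so that
$\lambda_a(y)\le c_ay_l$. Hence, writing $J_a^-$ for the negative part of
$J_a$, we have
\begin{equation}\label{out}
   F_z(y)\ge-Cy_z,\qquad \sum_a\alpha_a(y)J_{a,z}^-\le C\mu(z)y_z,
   \qquad y\in\cB .
\end{equation}

Only finitely many states of $x^N$ lie in $\cB$, so there is no explosion
before $\tau$. Dynkin's formula, \eqref{A}, \eqref{F1} and Gronwall's
inequality give $\ex|x^N(t\wedge\tau)|_r\le C$ for every $r$. On $\cB$, we
have $|y|_r^p\le b^{p-1}|y|_{rp}$. Thus, using \eqref{ratemom},
\begin{equation}\label{mom}
  \bigl\||x^N(t)|_rI[t<\tau]\bigr\|_p\le C,\qquad
  \Bigl\|\int\nu^r\,d\omega_N\Bigr\|_p\le C .
\end{equation}

For $p\ge2$, the Burkholder--Rosenthal inequality states that a martingale
$V$ starting at zero satisfies
$\ex\sup|V|^p\le C\{\ex\langle V\rangle^{p/2}+\ex\sum|\Delta V|^p\}$
(Burkholder 1973; Lenglart, L\'epingle \& Pratelli 1980). Revealing the
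initial types one at a time, we obtain
\begin{equation}\label{ros}
  \Bigl\|\sup_s|M^g(s)|\Bigr\|_p\le
   \frac C{\sqrt N}\Bigl\|\int g^2d\omega_N\Bigr\|_{p/2}^{1/2}
   +\frac CN\Bigl(N\,\ex\int|g|^pd\omega_N\Bigr)^{1/p}.
\end{equation}
By \eqref{mom}, this is at most $CN^{-1/2}$ if $|g|\le\nu^r$. If $G$ is
vector valued and $|G|_r\le C\nu^r$ for every $r$, then
$|G_z|\le C\mu(z)^{-r}\nu^r$. Hence, for all $p$ and $r$,
\begin{equation}\label{vec}
  \|M_z^G\|_p\le C\mu(z)^{-r}N^{-1/2},\qquad
  \bigl\||M^G|_r\bigr\|_p\le CN^{-1/2},
\end{equation}
the second bound following from the first with $r+d+1$ for $r$.

\subsection{The deterministic equation}

Since $A$ has non-negative off-diagonal entries and satisfies \eqref{A},
Theorem~3.1 of [BL] (2012) provides a strongly continuous semigroup $R$ of
non-negative matrices on $\cX_r$, with norm at most $e^{Ct}$ and with
$R'(t)=R(t)A$ entrywise. It is constructed as the minimal non-negative
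solution of this equation, and so does not depend on $r$. By \eqref{A}, its
generator on $\cX_r$ is defined and equal to $A$ on $\cX_{r+1}$. The
deterministic equation is understood as
\begin{equation}\label{mild}
   x(t)=R(t)x(0)+\int_0^tR(t-s)F(x(s))\,ds .
\end{equation}
An equivalent equation results if $R(t)$ and $F(y)$ are replaced by
$e^{-Ct}R(t)$ and $F(y)+Cy$. By \eqref{out}, these preserve positivity when
$C$ is large. Picard iteration therefore gives a unique non-negative solution
from any initial point in $\cB$, for as long as its $|\cdot|_1$ norm is less
than $b$, and
\begin{equation}\label{lower}
    x(t)\ge e^{-Ct}R(t)x(0).
\end{equation}

If the functions $\lambda_a(x(s))$ are regarded as given, \eqref{mild} is an
affine equation with bounded coefficients in each $\cX_r$. Its solutions in
$\cX_1$ and $\cX_r$ agree, by uniqueness. So $|x(t)|_r\le C$ for every $r$,
and $\dot x=Ax+F(x)$ holds in every $\cX_r$.

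Under (S), $DF(x(t))$ is a bounded perturbation of $A$. The usual
perturbation series defines operators $U(t,s)$, $0\le s\le t\le T$, of norm
at most $C$ on each $\cX_r$, such that $U(t,t)$ is the identity and, for
$y\in\cX_{r+1}$,
\begin{equation}\label{U}
   \frac\partial{\partial s}U(t,s)y=-U(t,s)\{A+DF(x(s))\}y
\end{equation}
in $\cX_r$, in the integrated sense. Now let $y(\cdot)$ be the solution
started at time $s$ from a point $y(s)\ge0$ that belongs to every $\cX_r$. By
\eqref{F1} and Gronwall's inequality, if $|y(s)-x(s)|_r$ is less than a
suitable constant, then $y(\cdot)$ remains in $\cB$ until time $T$, and
$|y(t)-x(t)|_r\le C|y(s)-x(s)|_r$. Differentiating $U(t,v)\{y(v)-x(v)\}$ in
$v$ and using \eqref{F2}, we find that
\begin{equation}\label{flow}
  |y(t)-x(t)-U(t,s)\{y(s)-x(s)\}|_r\le C|y(s)-x(s)|_r^2 .
\end{equation}

\subsection{The law of large numbers and its linearization}

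Define $G(i):=R(t)e(i)$ and $G(s,a):=I[s\le t]R(t-s)J_a$. On $\{t<\tau\}$,
pathwise variation of constants gives
\[
   h(t)=M^G+\int_0^tR(t-s)\{F(\xi(s))-F(x(s))\}\,ds ,
\]
and $h(t)=0$ otherwise. Hence $|h(t)|_r\le|M^G|_r+C\int_0^t|h(s)|_r\,ds$. The
bound on $h$ in \eqref{P1} now follows from \eqref{mom}, \eqref{vec} and
Gronwall's inequality.

Next, take $g(i):=\mu(i)$ and $g(s,a):=\ip\mu{J_a}$. For $t\le\tau\wedge T$,
\[
  |x^N(t)|_1-|x(t)|_1=M^g(t)+\int_0^t\ip\mu{Ah+F(\xi)-F(x)}\,ds .
\]
If $\tau\le T$, the left hand side exceeds $1$ at $t=\tau$. So
\[
   I[\tau\le T]\le\sup_s|M^g(s)|+C\int_0^T|h(s)|_2\,ds.
\]
The right hand side has $L^{2p}$ norm at most $CN^{-1/2}$, which completes
the proof of \eqref{P1}.

Under (S), define $G_t(i):=U(t,0)e(i)$ and $G_t(s,a):=I[s\le t]U(t,s)J_a$.
The first part of \eqref{P2} follows from \eqref{vec}. On $\{t<\tau\}$,
variation of constants with \eqref{U} and \eqref{F2} gives
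$|h(t)-M|_r\le C\int_0^t|h(s)|_r^2\,ds$. On $\{t\ge\tau\}$ we have $h(t)=0$,
and $\||M|_rI[\tau\le T]\|_p\le C/N$ by the Cauchy--Schwarz inequality. This
proves \eqref{P2}.

\subsection{The fluctuations of small rates}

A smooth non-negative function on the line satisfies
$(f')^2\le2f\sup|f''|$ (Glaeser 1963). We prove \eqref{P3} by applying the
idea behind this inequality to the deterministic flow. Assume (S). Call
$f\colon\cB\cap\cX_r\to[0,\infty)$ {\it $(r,t)$-regular\/} if
$f_0:=f(x(t))\le1$ and, for some $\phi$ with $|\phi(z)|\le\mu(z)^r$,
\[
   |f(y)-f_0-\ip\phi{y-x(t)}|\le|y-x(t)|_r^2\quad\mbox{for all }y .
\]
In particular, $\lambda_a/c_a$ is $(1,t)$-regular, with $f_0\le\rho_a(t)$.
For a regular $f$, set $\phi_s(z):=\ip\phi{U(t,s)e(z)}$ and
$g:=\ip\phi{G_t}$, so that $g(i)=\phi_0(i)$ and $g(s,a)=\ip{\phi_s}{J_a}$ for
$s\le t$. Then $|\phi_s|\le C\mu^r$ and $|g|\le C\nu^r$, and, by \eqref{P1}
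and \eqref{P2},
\begin{equation}\label{lin}
    \|f(\xi(t))-f_0-M^g\|_p\le C/N .
\end{equation}
Let $\omega$ be defined like $\omega_N$, but with $\alpha_a(x(s))$ in place of
$\alpha_a(\xi(s))I[s<\tau]$.

\begin{lemma}\label{glaeser}
If $f$ is $(r,t)$-regular and $k\ge2$, then
$\int|g|^k\,d\omega\le Cf_0^{1-\e}$.
\end{lemma}

\begin{proof}
All moments of $\nu$ under $\omega$ are bounded. So, if $\psi\ge0$ is bounded
by a given polynomial in $\nu$, H\"older's inequality gives
\begin{equation}\label{holder}
    \int\psi\nu^n\,d\omega\le C\Bigl(\int\psi\,d\omega\Bigr)^{1-\e}
\end{equation}
for any $n$. The same is true for the measure $x(s)$ with the weight $\mu$.
In the finite case the weights are bounded, and $\e=0$ is allowed. Since $\e$
is arbitrary, it is thus enough to take $k=2$. The moment bounds also ensure
that all the sums below converge absolutely.

Fix $s\le t$ and a small constant $\kappa>0$. Let
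$\theta_z:=-\kappa\,{\rm sgn}(\phi_s(z))\min\{|\phi_s(z)|,1\}$, and start a
solution at time $s$ from $y_z(s):=x_z(s)(1+\theta_z)\ge0$. Writing
$\Sigma:=\sum_zx_z(s)\min\{\phi_s(z)^2,|\phi_s(z)|\}$, we have
\[
  \ip{\phi_s}{y(s)-x(s)}=-\kappa\Sigma,\qquad
  |y(s)-x(s)|_r^2\le|x(s)|_{2r}\sum_zx_z(s)\theta_z^2\le C\kappa^2\Sigma .
\]
By \eqref{flow}, it follows that
$0\le f(y(t))\le f_0-\kappa\Sigma+C\kappa^2\Sigma$. For $\kappa$ small enough,
this gives $\Sigma\le Cf_0$, and then \eqref{holder} gives
\begin{equation}\label{state}
    \sum_zx_z(s)\mu(z)\phi_s(z)^2\le CH,\qquad H:=f_0^{1-\e}.
\end{equation}
Applying this to the $(1,s)$-regular function $\lambda_a/c_a$, we also have
\begin{equation}\label{fisher}
   \sum_zx_z(s)\{D_z\lambda_a(x(s))\}^2
      \le Cc_a^2\{\lambda_a(x(s))/c_a\}^{1-\e}.
\end{equation}

Inequality \eqref{state} with $s=0$ bounds the contribution of $\cZ_1$ to
$\int g^2d\omega$. The remainder is
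$V:=\int_0^t\sum_a\alpha_a(x(s))g(s,a)^2\,ds$, and $V\le C$. Since
$\sum_z|J_{a,z}|\le3$, we have $g(s,a)^2\le3\ip{\phi_s^2}{J_a+2J_a^-}$. Now
use $\sum_a\alpha_a(x)J_a=\dot x$, \eqref{out} and \eqref{state}, and
integrate by parts, to obtain
\[
  V\le CH+3\int_0^t\ip{\phi_s^2}{\dot x(s)}\,ds
   \le CH+6\int_0^t\sum_zx_z(s)|\phi_s(z)\dot\phi_s(z)|\,ds .
\]
By \eqref{U},
\[
  -\dot\phi_s(z)=\sum_{a\in\cA_z}q_a(x(s))g(s,a)
       +\sum_ax_{i(a)}(s)D_z\lambda_a(x(s))g(s,a).
\]
Because $\sum_{a\in\cA_z}q_a\le C\mu(z)$, the Cauchy--Schwarz inequality and
\eqref{state} show that the first sum contributes at most $C(HV)^{1/2}$ to
the last integral. By \eqref{state} and \eqref{fisher}, the second
contributes at most
\[
  CH^{1/2}\int_0^t\sum_ax_{i(a)}c_a
     \Bigl(\frac{\lambda_ag^2}{c_a}\Bigr)^{(1-\e)/2}|g|^\e\,ds
   \le CH^{1/2}V^{(1-\e)/2},
\]
by H\"older's inequality for the measure $x_{i(a)}(s)c_a\,ds$. Hence
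$V\le C\{H+H^{1/2}V^{(1-\e)/2}\}$, and so $V\le Cf_0^{(1-\e)/(1+\e)}$. As
$\e$ is arbitrary, the lemma follows.
\end{proof}

The next lemma, applied to $f=\lambda_a/c_a$, gives \eqref{P3}, and so
completes the proof of Proposition~\ref{fluct}.

\begin{lemma}
If $f$ is $(r,t)$-regular and $H_N:=f_0^{1-\e}+N^{-1}$, then, for each $p$,
\[
    \|M^g\|_p^2+\|f(\xi(t))-f_0\|_p^2\le CH_N/N .
\]
\end{lemma}

\begin{proof}
Let ${\rm P}(p)$ be the assertion that $\|f(\xi(t))\|_p\le CH_N$ for every
choice of $r$, $t$, $\e$ and $(r,t)$-regular $f$. Since $\ex M^g=0$ and
$f\ge0$, ${\rm P}(1)$ follows from \eqref{lin}. We show that ${\rm P}(p)$
implies both the lemma for the exponent $2p$ and ${\rm P}(2p)$.

For $k\in\{2,2p\}$ and $s\le t$, let $f^s(y):=\sum_a\alpha_a(y)|g(s,a)|^k$.
By \eqref{ratemom} and the calculation giving \eqref{F2}, $f^s/C$ is
$(kr+1,s)$-regular for a suitable $C$. Apply ${\rm P}(p)$ to it, followed by
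Jensen's inequality in $s$ and Lemma~\ref{glaeser}, each with $\e/2$ for
$\e$. This gives
\[
  \Bigl\|\int|g|^kd\omega_N\Bigr\|_p
   \le C\Bigl(\int|g|^kd\omega\Bigr)^{1-\e/2}+\frac CN\le CH_N .
\]
Since $NH_N\ge1$, it follows from \eqref{ros} that
\[
   \|M^g\|_{2p}\le CN^{-1}\{(NH_N)^{1/2}+(NH_N)^{1/(2p)}\}\le C(H_N/N)^{1/2}.
\]
By \eqref{lin}, the same bound holds for $\|f(\xi(t))-f_0\|_{2p}$. Finally,
$f_0\le H_N$ and $(H_N/N)^{1/2}\le H_N$, so that ${\rm P}(2p)$ holds.
\end{proof}

\section{Examples}\label{examples}

In the first two examples, the parameters keep the names that they have in
[BL] (2015). In both, $\frac d{dt}|x|_1$ is bounded by a fixed multiple of
$|x|_1$, so that a suitable $b$ exists for every $T$.

\subsection{Example 1: The model of Metz \& Gyllenberg (2001)}

Here $d=1$, and migrants have type $D$. A patch with $i$ occupants gains one
by birth at rate $i\lambda_i(1-d_i)$, loses one at rate $i\mu_i$, is emptied
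at rate $\gamma_i$, and produces a migrant at rate $i\lambda_id_i$. It
receives a migrant at rate $\alpha s_ix_D$, and migrants die at rate $\mu_D$;
the $d_i$ and $s_i$ lie in $[0,1]$. Suppose that $\lambda_i$, $\mu_i$ and
$\gamma_i/i$ are bounded. Only the arrival rates depend on $x$, and they are
linear. So (G), (L) and (S) hold, with $c_a=b\alpha s_i$ for arrivals and
$c_a=0$ otherwise, and $\rho_a(t)=x_D(t)/b$ whenever $c_a>0$.

If $x_D(0)$ is bounded away from zero, so is $x_D(t)$, by \eqref{lower}. Then
$d_K=O(K/N)$ for every group satisfying \eqref{groupmom}. Suppose instead that
there are initially no migrants, and that the initial types are drawn from a
fixed distribution having all its moments. If a chain of $n$ positive
off-diagonal entries of $A$ leads from its support to $D$, then \eqref{lower}
gives $x_D(t)\ge\kappa t^n$. If there is no such chain, then $x_D\equiv0$. In
either case, Corollary~\ref{cor}(ii) gives $d_K=O(K/N)$. For deterministic
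initial states, Theorem~\ref{animals} gives $\tilde d_K=O(K^2/N)$.

\subsection{Example 2: Kretzschmar's (1993) model}

A host with $i$ parasites loses one at rate $i\mu$, dies at rate
$\kappa+i\alpha$, and acquires one at rate $\lambda\varphi(x)$, where
$\varphi(x):=\sum_jjx_j/(c+\sum_jx_j)$ and $c>0$. Uninfected hosts are born at
rate $N\beta\sum_ix_i\theta^i$, with $0\le\theta\le1$. Conditions (G), (L)
and (S) hold, with the same $c_a$ for all the infection channels. If $x_j(0)$
is bounded away from zero for some fixed $j\ge1$, then \eqref{lower} bounds
$\varphi(x(t))$ away from zero, and Corollary~\ref{cor}(iii) gives
$d_K=O(K/N)$.

As observed in [BL] (2015), an initially uninfected host that survives to time
$T$ in the approximating process has a Poisson parasite load, with mean
$\int_0^T\lambda\varphi(x(t))e^{-(\mu+\alpha)(T-t)}dt$. The description of a
cohort of such hosts by independent Poisson loads, justified there for
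$K=O(N^\gamma)$ with $\gamma<1/2$, is thus valid whenever $K=o(N)$.

\subsection{Example 3: Lower bounds}

Take $d=1$ and $T=1$, and let $c$ denote positive absolute constants. In
(a)--(d), patches switch between types $0$ and $1$, in either direction, at a
rate $f(x)$ that depends only on $(x_j)_{j\ge2}$. Let $n$ be the total number
of switches made by $K$ such patches. Given the paths of $(x_j^N)_{j\ge2}$, it
is Poisson with mean $\Lambda:=K\int_0^1f(x^N(t))\,dt$. In the approximation,
it is Poisson with mean $\lambda:=K\int_0^1f(x(t))\,dt$. We use the fact that
two characteristic functions differ by at most twice the total variation
distance.

\medskip\noindent
(a) {\it The order $K/N$ is attained for all $1\le K\le N$.}
Start with $N$ patches of type $0$, create patches of type $2$ at rate $N$,
and let $f(x):=1+x_2$. Put $\theta:=K^{-1/2}$ and
$\zeta:=K(e^{{\rm i}\theta}-1)$, so that $\frac{11}{12}K\le|\zeta|^2\le K$
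and ${\rm Re}\,\zeta\ge-\frac12$. The characteristic function of $n$ at
$\theta$ is $e^{3\zeta/2}$ in the approximation, and is $e^{3\zeta/2+w}$ in
the true process, where
\[
   w:=N\int_0^1(e^{\zeta s/N}-1-\zeta s/N)\,ds .
\]
Since $|\zeta|\le N$, we have $|w-\zeta^2/(6N)|\le|\zeta|^2/(12N)$. Hence
$cK/N\le|w|\le1/4$, and $d_K\ge cK/N$.

\medskip\noindent
(b) {\it Smoothness is needed.}
Start as in (a), create patches of types $2$ and $3$ independently, each at
rate $N$, and let $f(x):=|x_2-x_3|$. Then $\lambda=0$, whereas
$\sqrt N\int_0^1f(x^N(t))\,dt$ converges in distribution to a positive random
variable. Hence
\[
   d_K\ge1-\ex e^{-\Lambda}\ge c\min\{1,K/\sqrt N\}.
\]
This matches the bound $CK/\sqrt N$ given by Theorem~\ref{patches}(c).

\medskip\noindent
(c) {\it The factor $K^\e$ is needed if patch sizes are unbounded.}
Let $f(x):=\sum_{j\ge2}jx_j$, and let patches of types $j\ge2$ be destroyed at
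rate $1$. Start with one patch of type $L$ and $N-1$ of type $0$, where
$L=L_N\to\infty$ and $L=N^{o(1)}$. Then (G), (L), (I) and (S) hold with
constants not depending on $N$. A random sample of size $K=\lfloor N/L\rfloor$
misses the large patch with probability tending to one. If $E$ is the minimum
of $1$ and a standard exponential random variable, then $\pr[n=0]$ converges
to $\ex e^{-E}$ in the true process, and to the strictly smaller value
$e^{-\ex E}$ in the approximation. So $\liminf d_K>0$, although $K/N\le1/L$.
Since $L$ can be any such sequence, the factor $K^\e$ in
Corollary~\ref{cor}(i) cannot be replaced by any fixed function of order
$K^{o(1)}$.

\medskip\noindent
(d) {\it Prescribed groups can behave worse than random samples.}
In the model of (c), start with $K\le N/2$ patches of type $2$ and $N-K$ of
type $0$; this falls within the finite case. Let the group consist of all the
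former and $K$ of the latter. Then $\Lambda=2KN^{-1}\sum_{k=1}^KE_k$, for
independent copies $E_k$ of $E$, and $\lambda=\ex\Lambda$ lies between $K^2/N$
and $2K^2/N$. The $E_k$ are part of the records, and have the same joint
distribution in both processes. Taking $\theta:=(1\vee\lambda)^{-1/2}$ and
$w:=e^{{\rm i}\theta}-1$, we find that
\[
   2d_{2K}\ge\ex|e^{\Lambda w}-e^{\lambda w}|
      \ge e^{-1/2}\,\ex|e^{(\Lambda-\lambda)w}-1| .
\]
By the central limit theorem,
$c\sqrt K\le|\sum_k(E_k-\ex E)|\le\sqrt K$ with probability at least $c$. On
this event, $c\theta K^{3/2}/N\le|(\Lambda-\lambda)w|\le2$. Hence
\[
    d_{2K}\ge c\min\{K^{3/2}/N,\sqrt{K/N}\},
\]
which matches Theorem~\ref{patches}(b) with $\e=0$.

\medskip\noindent
(e) {\it The order $K^2/N$ is attained for animals.}
Start with $N$ empty patches and $K$ migrants, where $2\le K\le N$. Let
$\sigma_a=1$, let each patch be destroyed at rate $1$, and allow no other
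transitions. Equivalently, each migrant chooses one of the $N$ original
patches at rate $1$, and settles there if it still exists. By the usual
birthday estimate, with probability at least $c\min\{1,K^2/N\}$, two migrants
make the same first choice before time $1/2$. Independently, with probability
at least $c$, that patch is destroyed during $(1/2,1)$. The two animals then
die at the same instant, which has probability zero for independent life
histories. Hence $\tilde d_K\ge c\min\{1,K^2/N\}$.

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{TV}]
It is enough to consider an event $E$ that depends on the path at finitely
many times. Let $u_t$ be the probability of $E$ for a path that follows
$\mathbf Y$ until time $t$, and then continues with the rates of
$\mathbf Y^0$. Then $\ex u_0=\pr[\mathbf Y^0\in E]$ and
$\ex u_T=\pr[\mathbf Y\in E]$. Let $\Delta_m(t)\in[-1,1]$ be the change in $u$
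that a jump with mark $m$ at time $t$ would cause. The backward equation for
$\mathbf Y^0$ gives
\[
    du=\sum_m\Delta_m(dn_m-p_m\,dt).
\]
So, with $\delta_m:=\widehat\Lambda_m-p_m$, the $\cG$-compensators of $u$ and
$u^2$ have densities
\[
   \sum_m\delta_m\Delta_m\qquad\mbox{and}\qquad
   \sum_m\{p_m\Delta_m^2+\delta_m\Delta_m(2u+\Delta_m)\}.
\]
Let $B_t:=\int_0^t\sum_m|\delta_m\Delta_m|\,ds$ and
$\sigma:=T\wedge\inf\{t\colon B_t=1\}$. The first formula gives
\[
   |\ex u_T-\ex u_0|\le\ex B_\sigma+\pr[\sigma<T]\le2\,\ex B_\sigma .
\]
Let $V_t:=\int_0^{t\wedge\sigma}\sum_mp_m\Delta_m^2\,ds$. Since
$0\le2u+\Delta_m\le2$ and $B_\sigma\le1$, the second formula gives
$\ex[V_T-V_t\mid\cG_t]\le3$. Hence
$\ex V_T^2=2\,\ex\int_0^T(V_T-V_t)\,dV_t\le18$. By the Cauchy--Schwarz
inequality,
\[
   B_\sigma\le Q^{1/2}(V_T+\eta^*)^{1/2}+\int_0^T\sum_m|\delta_m''|\,dt .
\]
Take expectations, and use H\"older's inequality with exponents $4/3$ and $4$.
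\end{proof}

\begin{proof}[Proof of Lemma~\ref{filter}]
The process $\widehat V$ is a square integrable $\cG$-martingale starting at
zero. Every such martingale has the form
$\sum_m\int\kappa_m(dn_m-\widehat\Lambda_m\,ds)$, with the $\kappa_m$
predictable (Jacod 1975). Fix $m$ and a bounded $\cG$-predictable process
$\psi$, and let $Z:=\int_0^T\psi\,(dn_m-\widehat\Lambda_m\,ds)$. Then
\[
   \ex\{V(T)Z\}=\ex\{\widehat V(T)Z\}
      =\ex\int_0^T\psi\kappa_m\widehat\Lambda_m\,ds .
\]
On the other hand, $\int\psi\,(dn_m-\Lambda_m\,ds)$ is an $\cF$-martingale of
finite variation that has no jumps in common with $V$, and so is orthogonal
to it. Hence
\[
  \ex\{V(T)Z\}=\ex\int_0^T\psi V(s)(\Lambda_m-\widehat\Lambda_m)\,ds
     =\ex\int_0^T\psi v_m\,ds .
\]
Thus $\kappa_m\widehat\Lambda_m=v_m$ almost everywhere, which proves
\eqref{filt}. For \eqref{gain}, write
\[
  v_m=\ex\bigl[(V-\widehat V)(\sqrt{\Lambda_m}-w_m)(\sqrt{\Lambda_m}+w_m)
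         \bigm|\cG_s\bigr],
\]
and apply the Cauchy--Schwarz inequality, noting that
$\ex[(\sqrt{\Lambda_m}+w_m)^2\mid\cG_s]=\widehat\Lambda_m+3w_m^2
\le4\widehat\Lambda_m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} {\sc M. Arnese \& D. Lacker} (2026)
Sharp propagation of chaos for mean field Langevin dynamics, control, and
games. {\tt arXiv:2603.10988}

\bibitem{BL12} {\sc A. D. Barbour \& M. J. Luczak} (2012)
A law of large numbers approximation for Markov population processes with
countably many types. {\it Probab.\ Theory Rel.\ Fields\/} {\bf 153}, 727--757.

\bibitem{BL15} {\sc A. D. Barbour \& M. J. Luczak} (2015)
Individual and patch behaviour in structured metapopulation models.
{\it J.\ Math.\ Biol.\/} {\bf 71}, 713--733. {\tt arXiv:1406.0682}

\bibitem{Bre} {\sc P. Br\'emaud} (1981)
{\it Point processes and queues: martingale dynamics.} Springer, New York.

\bibitem{Bro} {\sc T. C. Brown} (1983)
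Some Poisson approximations using compensators.
{\it Ann.\ Probab.\/} {\bf 11}, 726--744.

\bibitem{Bur} {\sc D. L. Burkholder} (1973)
Distribution function inequalities for martingales.
{\it Ann.\ Probab.\/} {\bf 1}, 19--42.

\bibitem{Gl} {\sc G. Glaeser} (1963)
Racine carr\'ee d'une fonction diff\'erentiable.
{\it Ann.\ Inst.\ Fourier\/} {\bf 13}, 203--210.

\bibitem{GM} {\sc C. Graham \& S. M\'el\'eard} (1997)
Stochastic particle approximations for generalized Boltzmann models and
convergence estimates. {\it Ann.\ Probab.\/} {\bf 25}, 115--132.

\bibitem{J} {\sc J. Jacod} (1975)
Multivariate point processes: predictable projection, Radon--Nikodym
derivatives, representation of martingales.
{\it Z.\ Wahrsch.\ verw.\ Geb.\/} {\bf 31}, 235--253.

\bibitem{KLS} {\sc Yu.\ M. Kabanov, R. Sh.\ Liptser \& A. N. Shiryaev} (1986)
On the variation distance for probability measures defined on a filtered
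space. {\it Probab.\ Theory Rel.\ Fields\/} {\bf 71}, 19--35.

\bibitem{Kr} {\sc M. Kretzschmar} (1993)
Comparison of an infinite dimensional model for parasitic diseases with a
related 2-dimensional system. {\it J.\ Math.\ Anal.\ Appl.\/} {\bf 176},
235--260.

\bibitem{La} {\sc D. Lacker} (2023)
Hierarchies, entropy, and quantitative propagation of chaos for mean field
diffusions. {\it Probab.\ Math.\ Phys.\/} {\bf 4}, 377--432.

\bibitem{LLP} {\sc E. Lenglart, D. L\'epingle \& M. Pratelli} (1980)
Pr\'esentation unifi\'ee de certaines in\'egalit\'es de la th\'eorie des
martingales. In: {\it S\'eminaire de Probabilit\'es XIV}, Lecture Notes in
Mathematics 784, pp.\ 26--48. Springer, Berlin.

\bibitem{Le} {\sc C. L\'eonard} (1990)
Some epidemic systems are long range interacting particle systems.
In: {\it Stochastic Processes in Epidemic Theory}, Lecture Notes in
Biomathematics 86, pp.\ 170--183. Springer, New York.

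\bibitem{LZ} {\sc T. S. Lim \& S. Zhang} (2025)
Entropic chaos of mixed mean-field jump processes. {\tt arXiv:2511.22926}

\bibitem{MG} {\sc J. A. J. Metz \& M. Gyllenberg} (2001)
How should we define fitness in structured metapopulation models? Including
an application to the calculation of evolutionarily stable dispersal
strategies. {\it Proc.\ Roy.\ Soc.\/}~B {\bf 268}, 499--508.

\bibitem{PPS} {\sc T. Paul, M. Pulvirenti \& S. Simonella} (2019)
On the size of chaos in the mean field dynamics.
{\it Arch.\ Ration.\ Mech.\ Anal.\/} {\bf 231}, 285--317.

\end{thebibliography}
\end{document}
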